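# Locally finite representations of connected Hopf algebras and of Ore extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a connected Hopf algebra of finite Gelfand–Kirillov dimension over an algebraically closed field of characteristic zero. We compute the injective dimension of the finite dual $H^\circ$ and prove that $H$ is residually finite-dimensional. Locally finite $H$-modules are closed under injective hulls if and only if all finite-dimensional simple modules are one-dimensional, and this holds if and only if $H$ is an iterated differential operator ring. We also prove closure under injective hulls for every Ore extension $R[x;\sigma,\delta]$ of a commutative Noetherian algebra over any field.

## Introduction

Modules are left modules, and "f.d." means finite-dimensional. The field $k$ is algebraically closed of characteristic $0$, except in §1 and §6, where it is arbitrary. A $k$-algebra $A$ is *essentially closed* if every essential extension of a locally finite $A$-module is locally finite. A Hopf algebra is *connected* if its coradical is $k$.

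### Previous results

Group algebras of polycyclic-by-finite groups are essentially closed (Brown, Donkin, Musson; see [Do1, Mu]). The enveloping algebra of a f.d. Lie algebra $\mathfrak g$ is essentially closed if and only if $\mathfrak g$ is solvable (Donkin [Do2], Dahlberg [Da], Feldvoss [Fe]).

The best general results I know are those of Hatipoğlu and Lomp [HL].

* A Noetherian algebra $A$ is essentially closed if and only if the injective hulls of its f.d. simple modules are locally finite, if and only if $A^\circ$ is an injective $A$-module (Theorem 2.1).
* For a Noetherian Hopf algebra with bijective antipode it suffices to test the trivial module (Theorem 4.2). Bijectivity is automatic by the recent preprint [An], which we do not need.
* Connected graded Hopf algebras of finite GK dimension are essentially closed *provided* their generators satisfy a triangularity condition, which is left unverified (§4.1.3).
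* For commutative Noetherian $R$, the algebra $R[x;\sigma,\delta]$ is essentially closed if $\sigma=\mathrm{id}$, if $\delta=0$, if $R=k[y]$, or if it is a Hopf–Ore extension of a domain (§3). The general case is left open.

### New results

In §3 we attach to a connected Hopf algebra $H$ of GK dimension $n$ an $n$-dimensional Lie bialgebra $\mathfrak l$. For $H=U(\mathfrak g)$ it is $\mathfrak g$.

**Theorem A.** *Let $H$ be a connected Hopf algebra of GK dimension $n<\infty$, and put $\mathfrak s=\mathfrak l/\operatorname{rad}\mathfrak l$.*

1. $\operatorname{injdim}_H H^\circ=\dim\mathfrak s$.
2. *$H$ is residually finite-dimensional: no nonzero element annihilates all f.d. modules.*
3. *The following are equivalent.*
   * (a) *$H$ is essentially closed.*
   * (b) *$\mathfrak l$ is solvable.*
   * (c) *The ideal $C$ generated by all commutators satisfies $\bigcap_i C^i=0$.*
   * (d) *$H=k[a_1][a_2;\partial_2]\cdots[a_n;\partial_n]$ is an iterated differential operator ring in which every stage is a left coideal subalgebra.*
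   * (e) *Every prime ideal of $H$ is completely prime.*
   * (f) *Every f.d. simple $H$-module is one-dimensional.*

For this class, part 1 replaces the injectivity criterion of [HL] by an exact formula, and part 3 decides when the criterion holds. No grading or Ore presentation is assumed. In comparison, the towers of Ore extensions in [ZSL] and [YZ] start from a grading and from an iterated Hopf–Ore presentation, respectively. The theorem is not a restatement of the Lie case, since $H$ need not be an enveloping algebra even as an algebra [BGZ].

**Corollary B.** *Every connected graded Hopf algebra of finite GK dimension is essentially closed. If $H$ is as in Theorem A and a polycyclic-by-finite group $\Gamma$ acts on $H$ by Hopf automorphisms, then $H\rtimes\Gamma$ is essentially closed if and only if $H$ satisfies (a)–(f).*

**Theorem C.** *Let $R$ be a commutative Noetherian algebra over any field $k$, let $\sigma$ be a $k$-algebra automorphism of $R$, and let $\delta$ be a $k$-linear $\sigma$-derivation. Then $R[x;\sigma,\delta]$ is essentially closed.*

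These settle both cases left open above. We do not address the question in [HL] about arbitrary Hopf domains of GK dimension two.

The main external tools are Zhuang's theorem [Zh] and Etingof–Kazhdan dequantization [EK], both stated below. The use of Rees rings in this problem goes back to Donkin.

## 1. Artin–Rees ideals and injective dimension

Let $A$ be a left Noetherian algebra. For a f.d. module $V$, let $E_A(V)$ be its injective hull, and let $L_A(V)$ be the largest locally finite submodule of $E_A(V)$. Thus $L_A(V)$ is the injective hull of $V$ among locally finite modules. These modules are closed under extensions, so
$$\operatorname{Ext}^1_A(W,L_A(V))=0\quad\text{for all f.d. }W.\tag{1}$$

An ideal $J$ is *AR* if, for all finitely generated modules $N\subseteq M$, we have $N\cap J^iM\subseteq JN$ for some $i$. This holds if the Rees ring $\bigoplus_{i\ge0}J^it^{-i}$ is left Noetherian. It also holds if the extended Rees ring $\bigoplus_{i\in\mathbb Z}J^it^{-i}$ is left Noetherian, where $J^i=A$ for $i\le0$. Indeed, in either case $\bigoplus(N\cap J^iM)t^{-i}$ is finitely generated.

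A module is *$J$-torsion* if each element is killed by a power of $J$. If $J$ is AR, essential extensions of $J$-torsion modules are $J$-torsion [MR, §4.2].

**Lemma 1.1.** *Let $J$ be AR and let $V$ be a f.d. $A/J$-module. If $E_{A/J}(V)$ is locally finite, so is $E_A(V)$.*

*Proof.* Let $M\subseteq E_A(V)$ be finitely generated, and put $M_i=\operatorname{Ann}_M J^i$. Then $M=M_i$ for large $i$. The module $M_1$ is a finitely generated submodule of $E_{A/J}(V)$, so it is f.d. If $J=\sum_{j=1}^rAa_j$, then $m\mapsto(a_jm)_j$ embeds $M_{i+1}/M_1$ linearly in $M_i^{\oplus r}$. By induction every $M_i$ is f.d. ∎

The next proposition is modelled on the local criterion for flatness.

**Proposition 1.2.** *Let $J$ be AR, put $\bar A=A/J$, and suppose every $J^m/J^{m+1}$ is a projective left $\bar A$-module. Let $V$ be a f.d. $\bar A$-module such that $\operatorname{Ext}^2_{\bar A}(W,L_{\bar A}(V))=0$ for all f.d. $\bar A$-modules $W$. Put $L=L_A(V)$. Then:*

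1. *$\operatorname{Ext}^q_A(A/J^m,L)=0$ for all $q,m\geq1$;*
2. *$\operatorname{injdim}_AL=\operatorname{injdim}_{\bar A}L_{\bar A}(V)$;*
3. *$\operatorname{Ext}^2_A(W,L)=0$ for all f.d. $A$-modules $W$.*

*Proof.* Let $E^\bullet$ be the minimal injective resolution of $L$. Its terms are $J$-torsion. The complex $\bar E^\bullet=\operatorname{Ann}_{E^\bullet}J$ consists of injective $\bar A$-modules. Its cohomology is $X^q=\operatorname{Ext}^q_A(\bar A,L)$, and $X^0=L_{\bar A}(V)$.

The module $X^1$ is a quotient of $\operatorname{Hom}_A(J,L)$. The latter is the union of its f.d. submodules $\operatorname{Hom}_A(J,L')$, where $L'\subseteq L$ is f.d. Hence $X^1$ is locally finite. For a f.d. $\bar A$-module $W$, change of rings gives an exact sequence
$$\operatorname{Ext}^1_A(W,L)\to\operatorname{Hom}_{\bar A}(W,X^1)\to\operatorname{Ext}^2_{\bar A}(W,X^0).$$
Both ends vanish, by (1) and the hypothesis. Therefore $X^1=0$.

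Suppose $X^q=0$ for some $q\ge1$. By projectivity, $\operatorname{Ext}^q_A(-,L)$ vanishes on every $J^m/J^{m+1}$, and hence on $A/J^m$ and $J/J^m$. Since $J$ is finitely generated and $E^\bullet$ is $J$-torsion,
$$X^{q+1}\cong\operatorname{Ext}^q_A(J,L)=\varinjlim_m\operatorname{Ext}^q_A(J/J^m,L)=0.$$
This proves part 1.

It follows that $\bar E^\bullet$ is an injective resolution of $X^0$. It is minimal, because an essential submodule of $E^i$ meets $\bar E^i$ in an essential submodule. Also $\bar E^i=0$ if and only if $E^i=0$. This proves part 2.

For part 3 we may assume $W$ is simple. The complex $\operatorname{Hom}_A(W,E^\bullet)$ equals $\operatorname{Hom}_{\bar A}(W,\bar E^\bullet)$ if $JW=0$, and is zero otherwise. ∎

Now let $H$ be a Noetherian Hopf algebra with bijective antipode. For f.d. $V$, the exact functor $-\otimes V$ has the exact left adjoint $-\otimes V^*$ [HL, Lemma 4.1], and both preserve local finiteness. Thus $L_H(k)\otimes V$ is injective among locally finite modules, so it has $L_H(V)$ as a summand. Moreover,
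$$\operatorname{Ext}^q_H(M,L_H(k)\otimes V)\cong\operatorname{Ext}^q_H(M\otimes V^*,L_H(k)).$$
The module $H^\circ$ is injective among locally finite modules and contains $k$. It is therefore a direct sum of modules $L_H(V)$, including $L_H(k)$. Consequently
$$\operatorname{injdim}_HH^\circ=\operatorname{injdim}_HL_H(k).\tag{2}$$
Likewise, the condition
$$\operatorname{Ext}^2_H(W,L_H(k))=0\quad\text{for all f.d. }W\tag{W}$$
implies the same vanishing for every $L_H(V)$.

**Corollary 1.3.** *Let $J$ be an AR Hopf ideal of $H$ such that $\bar H=H/J$ satisfies (W). Then $H$ satisfies (W), and $\operatorname{injdim}_HH^\circ=\operatorname{injdim}_{\bar H}\bar H^\circ$. If in addition $\bar H$ is residually finite-dimensional and $\bigcap J^m=0$, then $H$ is residually finite-dimensional.*

*Proof.* The coproduct makes $J^m/J^{m+1}$ a Hopf module over $\bar H$, so it is free. The first two assertions follow from Proposition 1.2 and (2).

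Let $a\in J^m\setminus J^{m+1}$. By freeness and the hypothesis on $\bar H$, some homomorphism from $J^m/J^{m+1}$ to a f.d. $\bar H$-module $V$ is nonzero on $a$. By Proposition 1.2(1), it extends to $g:H/J^{m+1}\to L_H(V)$. Then $a\,g(1)\neq0$, and $Hg(1)$ is f.d. ∎

## 2. Filtrations and an Engel theorem

In §§2–5, $H$ is connected of GK dimension $n<\infty$, with coradical filtration $(H_m)$. We write $K^+=K\cap\ker\varepsilon$ for a subspace $K$.

**Zhuang's theorem** [Zh, §6]. *The graded Hopf algebra $G=\operatorname{gr}H$ is a commutative polynomial algebra on $n$ homogeneous generators of positive degree.*

Thus $H$ is Noetherian and every $H_m$ is f.d. We also use these standard facts. The antipode is bijective. Quotient bialgebras of $H$ are connected Hopf algebras. Every nonzero comodule over $H$ or $G$ has a nonzero coinvariant. Finally,
$$\Delta a-a\otimes1-1\otimes a\in\sum_{0<p<m}H_p^+\otimes H_{m-p}^+\qquad(a\in H_m^+).\tag{3}$$

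A *weight filtration* is a descending, exhaustive and separated filtration $(F^i)_{i\in\mathbb Z}$ of $H$ such that
$$1\in F^0,\qquad\varepsilon(F^1)=0,\qquad F^iF^j\subseteq F^{i+j},\qquad\Delta F^i\subseteq\sum_aF^a\otimes F^{i-a}.$$
The powers of a Hopf ideal $J$ with $\bigcap J^i=0$ form one.

**Lemma 2.1.** *Let $F$ be a weight filtration. Then $B=\operatorname{gr}_FG$ is a polynomial algebra in $n$ variables, and $\mathcal R_F=\bigoplus_iF^it^{-i}$ is Noetherian. In particular, every Hopf ideal $J$ with $\bigcap J^i=0$ is AR.*

*Proof.* The filtration induced by $F$ on each $H_m$ is finite, so $H$ has a basis adapted to both filtrations. It follows that
$$B=\bigoplus_{m,i}\frac{H_m\cap F^i}{(H_{m-1}\cap F^i)+(H_m\cap F^{i+1})}$$
is a commutative bigraded bialgebra. In the grading by $m$ it is connected and has the same Hilbert series as $G$.

By the Hopf–Leray theorem [MM, §7], a commutative connected graded bialgebra in characteristic $0$ is polynomial on any homogeneous lift of a basis of its indecomposables. The Hilbert series determines the number of generators in each degree. Hence $B$ is polynomial on $n$ bihomogeneous generators, of bidegrees $(d_j,w_j)$ say.

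Lift them to $x_j\in H_{d_j}\cap F^{w_j}$. The ordered monomials $x^\alpha$ with $d\cdot\alpha\le m$ and $w\cdot\alpha\ge i$ form a basis of $H_m\cap F^i$. For $m=d\cdot(\alpha+\beta)$ and $i=w\cdot(\alpha+\beta)$ we have
$$x^\alpha x^\beta-x^{\alpha+\beta}\in(H_{m-1}\cap F^i)+(H_m\cap F^{i+1}).\tag{4}$$

Filter $\mathcal R_F$ by its intersections with $H_m[t^{\pm1}]$. The associated graded ring is the subalgebra of $G[t^{\pm1}]$ generated by $t$ and the symbols of the $x_jt^{-w_j}$. It is Noetherian, hence so is $\mathcal R_F$. ∎

For a left coideal subalgebra $K\subseteq H$, put
$$P(K)=\{a\in H:\Delta a-1\otimes a\in H\otimes K\}.$$
Thus $P(K)/K$ is the space of coinvariants of $H/K$.

**Lemma 2.2.** *We have $\dim P(K)/K\le n$. For $a\in P(K)\setminus K$, the following hold.*

1. *If $[a,K]\subseteq K$, then $K$ and $a$ generate a left coideal subalgebra which is a differential operator ring $K[a;\operatorname{ad}a]$. Its associated graded ring is polynomial in one variable over $\operatorname{gr}K$.*
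2. *If $J$ is a Hopf ideal with $\bigcap J^i=0$, then $a\notin\overline K:=\bigcap_i(K+J^i)$.*

*Proof.* The algebra $R=\operatorname{gr}K$ is a left coideal subalgebra of $G$. The symbol $u$ of an element of $P(K)$ satisfies $\Delta u-1\otimes u\in G\otimes R$. We claim that such symbols $u_1,\dots,u_s$ are algebraically independent over $R$ whenever they are linearly independent modulo $R$.

Make $R[T_1,\dots,T_s]$ a $G$-comodule algebra by
$$T_i\mapsto1\otimes T_i+(\Delta u_i-1\otimes u_i).$$
The comodule axioms hold because they hold on $R\oplus\bigoplus ku_i$. Evaluation $T_i\mapsto u_i$ and the derivatives $\partial/\partial T_i$ are colinear.

If evaluation has a nonzero kernel, that kernel contains a coinvariant of positive degree in the $T_i$. Differentiating it suitably gives a coinvariant $c+\sum\lambda_iT_i$ of degree exactly one. Its derivatives $\lambda_i\in R$ are coinvariant, hence scalars. Then $c+\sum\lambda_iu_i$ is a coinvariant of $G$, hence a scalar. This contradicts linear independence modulo $R$ and proves the claim.

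The bound on $\dim P(K)/K$ follows. For the other assertions we may assume that $a$ has least degree in $a+K$. Its symbol $u$ is then outside $R$, hence transcendental over $R$. This gives part 1.

For part 2, use the basis $x^\alpha$ from Lemma 2.1 for the $J$-adic filtration. Order exponents lexicographically by $(-w\cdot\alpha,\ d\cdot\alpha,\ \alpha_1,\dots,\alpha_n)$. Let $\nu(b)$ be the largest exponent occurring in $b\ne0$. By (4), $\nu(bc)=\nu(b)+\nu(c)$.

Let $D$ be any subalgebra, and let $r$ be the rank of the group generated by $\nu(D\setminus0)$. Then $\dim(D\cap H_m)$ has order of growth $m^r$. For the upper bound, this dimension is the number of values of $\nu$ on $D\cap H_m$, and these values satisfy $d\cdot\alpha\le m$. For the lower bound, take ordered monomials in $r$ elements whose values are linearly independent.

Changing $b\neq0$ by an element of a sufficiently high power of $J$ does not change $\nu(b)$. So the subalgebras $K$ and $\overline K$ have the same values, and therefore the same growth $m^r$. But if $a\in\overline K$, then $\operatorname{gr}\overline K\supseteq R[u]$, whose growth is $m^{r+1}$. ∎

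**Proposition 2.3.** *In Theorem A, (c) implies (d).*

*Proof.* The commutator ideal $C$ is a Hopf ideal, and $H/C=\mathcal O(X)$ for a unipotent group $X$. Its nilpotent Lie algebra $\mathfrak x\subseteq H^*$ acts on $H$ by the derivations $\partial_\xi=(\mathrm{id}\otimes\xi)\Delta$. These are left colinear, and they are locally nilpotent by (3). Let $D$ be their joint kernel. Its image in $\mathcal O(X)$ consists of constants, so
$$D^+\subseteq C.$$

*From $D$ to $H$.* Choose a complete flag of ideals $(\mathfrak x_j)$ of $\mathfrak x$. Let $K\subseteq K'$ be the joint kernels of $\mathfrak x_j$ and $\mathfrak x_{j-1}$. Both are left coideal subalgebras. An element of $\mathfrak x_j\setminus\mathfrak x_{j-1}$ acts on $K'$ by a colinear, locally nilpotent derivation $\partial$ with kernel $K$.

If $K\ne K'$, then $\partial K'$ is a nonzero left coideal, so it contains $1$. Choose $a\in K'$ with $\partial a=1$. Then $a\in P(K)\setminus K$ and $[a,K]\subseteq K$. If $b\in K'$ and $\partial^{m+1}b=0$, then $\partial^m$ kills $b-\partial^m(b)a^m/m!$. By induction, $K$ and $a$ generate $K'$. Lemma 2.2(1) gives $K'=K[a;\operatorname{ad}a]$.

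*From $k$ to $D$.* Let $K\subsetneq D$ be a left coideal subalgebra. The space $(P(K)\cap D)/K$ is nonzero, since it consists of the coinvariants of $D/K$. By Lemma 2.2 it is f.d., and the images in it of the spaces $P(K)\cap D\cap C^i$ have zero intersection. We may therefore choose
$$a\in(P(K)\cap D\cap C^i)\setminus K$$
with $i\ge0$ maximal.

Suppose $[K,a]\not\subseteq K$, and choose $b\in K^+$ of least coradical degree $m$ with $[b,a]\notin K$. We have
$$\Delta b-1\otimes b\in H\otimes(K\cap H_{m-1}),\qquad\Delta a-1\otimes a\in H\otimes K.$$
Minimality of $m$ gives $\Delta[b,a]\equiv1\otimes[b,a]$ modulo $H\otimes K$. So $[b,a]\in P(K)\cap D$. Since $b\in D^+\subseteq C$, also $[b,a]\in C^{i+1}$. This contradicts maximality of $i$.

Thus Lemma 2.2(1) enlarges $K$ inside $D$ to a differential operator ring. Every step in either part of the proof raises the transcendence degree of the associated graded ring by one. Hence we reach $D$, and then $H$, in $n$ steps altogether. ∎

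## 3. The Lie bialgebra of $H$

A *QUE algebra* is a topologically free Hopf algebra over $k[[h]]$ whose reduction modulo $h$ is an enveloping algebra.

**Etingof–Kazhdan theorem** ([EK, Theorem 1.2, §1.4 and Theorem 2.1]; see also [EE]). *There is an equivalence $Q$ from topologically free Lie bialgebras $\mathfrak a$ over $k[[h]]$, with cobracket $\delta\equiv0\pmod h$, to QUE algebras. It has the following form.*

* *$Q(\mathfrak a)$ is the $h$-adically completed symmetric algebra $\widehat S(\mathfrak a)$ as a module, with the usual unit and counit, and $Q(f)=\widehat S(f)$.*
* *The product and coproduct are series $\sum_{N\ge0}\mu_N$ and $\sum_{N\ge0}\Delta_N$. On given symmetric powers, $\mu_N$ and $\Delta_N$ are universal finite linear combinations, with constant coefficients, of maps built by composition and tensor product from permutations, brackets and exactly $N$ cobrackets.*
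* *The pair $(\mu_0,\Delta_0)$ is the structure of $U(\mathfrak a)$, transported by symmetrization.*

Call a f.d. Lie bialgebra $\mathfrak l$ over $k$ *admissible* if $\mathfrak l^*$ is nilpotent, these series are finite on all arguments from $S(\mathfrak l)$, and they make $S(\mathfrak l)$ a connected Hopf algebra of finite GK dimension. Denote that Hopf algebra by $Q(\mathfrak l)$.

Dequantization of conilpotent bialgebras is a known theme; see [Ka]. We derive the exact statement needed here. The degree shift in the proof comes from Drinfeld's quantum duality principle [Ga].

**Proposition 3.1.** *$H\cong Q(\mathfrak l)$ for an admissible Lie bialgebra $\mathfrak l$ of dimension $n$.*

*Proof.* Lift homogeneous generators of $G$, of degrees $d_j$, to $x_j\in H^+$. Put $e_j=d_j-1\geq0$. Let $\Phi_m$ be the span of the ordered monomials $x^\alpha$ with $e\cdot\alpha\le m$.

Since $[x_i,x_j]\in H^+_{d_i+d_j-1}$, each monomial occurring in it satisfies
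$$e\cdot\alpha\le e_i+e_j+1-|\alpha|,\qquad|\alpha|\ge1.$$
Straightening words, by induction on coradical degree and the number of inversions, shows that $\Phi$ is an algebra filtration. By (3), $\Delta x_j-x_j\otimes1-1\otimes x_j$ has $\Phi$-degree less than $e_j$. Hence $\Phi$ is a bialgebra filtration. The symbols of the $x_j$ are primitive and span a Lie algebra $\mathfrak l_0$, and $\operatorname{gr}_\Phi H=U(\mathfrak l_0)$.

Let $\mathcal U=\bigoplus_{m\geq0}\Phi_mh^m$. Its $h$-adic completion is a bialgebra deformation of $U(\mathfrak l_0)$, hence a QUE algebra. Identify it with $Q(\mathfrak a)$. Reduction modulo $h$ shows that $\mathfrak a/h\mathfrak a\cong\mathfrak l_0$, so $\mathfrak a$ has rank $n$.

Let $\theta$ act on $\Phi_mh^m$ by $2^m$. It extends to an automorphism of $Q(\mathfrak a)$ which is semilinear for $h\mapsto2h$. Twisting scalars by this substitution commutes with $Q$, because the formulas are universal. Since $Q$ is fully faithful, $\theta=\widehat S(f)$ for a semilinear Lie bialgebra automorphism $f$ of $\mathfrak a$.

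On $\mathfrak a/h^N\mathfrak a\subseteq\mathcal U/h^N\mathcal U$, the map $f$ is diagonalizable with eigenvalues of the form $2^m$, $m\ge0$. Lifting eigenvectors successively in $N$ gives a $k[[h]]$-basis $z_1,\dots,z_n$ of $\mathfrak a$ with $f(z_j)=2^{m_j}z_j$ and $m_j\ge0$.

Put $\mathfrak a'=\bigoplus k[h]z_j$, with $\deg z_j=m_j$ and $\deg h=1$. A nonnegatively graded free $k[h]$-module is the sum of the eigenspaces of $2^{\deg}$ in its $h$-adic completion. Applying this to $\mathfrak a'$, its tensor square, $S_{k[h]}(\mathfrak a')$ and $\mathcal U$, we see that $\mathfrak a'$ is a graded Lie bialgebra and
$$\mathcal U=S_{k[h]}(\mathfrak a').$$

The maps $\mu_N$ and $\Delta_N$ preserve degree and are divisible by $h^N$. They therefore vanish on arguments of total degree less than $N$. Setting $h=1$ gives $H=Q(\mathfrak l)$, where $\mathfrak l=\mathfrak a'/(h-1)\mathfrak a'$. Finally, $\delta z_l$ involves only terms $z_i\otimes z_j$ with $m_i+m_j<m_l$. Thus $\mathfrak l^*$ is nilpotent. ∎

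For $H=U(\mathfrak g)$, all $e_j$ and $m_j$ vanish, and $\mathfrak l\cong\mathfrak g$.

Suppose $\mathfrak i$ is both an ideal and a coideal of an admissible $\mathfrak l$. The surjection $S(\mathfrak l)\to S(\mathfrak l/\mathfrak i)$ intertwines all $\mu_N$ and $\Delta_N$. Hence $\mathfrak l/\mathfrak i$ is admissible, and $Q(\mathfrak l/\mathfrak i)$ is a Hopf quotient of $Q(\mathfrak l)$.

**Lemma 3.2.** *If $\mathfrak i$ is nilpotent, the kernel $J$ of $Q(\mathfrak l)\to Q(\mathfrak l/\mathfrak i)$ satisfies $\bigcap J^m=0$, and so is AR.*

*Proof.* Put $\mathfrak l^0=\mathfrak l$, $\mathfrak l^1=\mathfrak i$, and $\mathfrak l^{j+1}=[\mathfrak i,\mathfrak l^j]$ for $j\geq1$. The bracket respects this finite filtration. By induction, the cocycle identity gives $\delta\mathfrak l^j\subseteq\sum_a\mathfrak l^a\otimes\mathfrak l^{j-a}$. Hence every $\mu_N$ respects the induced separated filtration $F$ of $S(\mathfrak l)$. Since $J=F^1$, we have $J^m\subseteq F^m$. Now apply Lemma 2.1. ∎

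## 4. The radical and the semisimple quotient

Recall the Drinfeld double $\mathfrak d=\mathfrak l\oplus\mathfrak l^*$ of a f.d. Lie bialgebra. It is a Lie algebra with an invariant nondegenerate symmetric form $\langle\,,\rangle$, for which $\mathfrak l$ and $\mathfrak l^*$ are dual isotropic subalgebras. For dual bases, put $r_{\mathfrak d}=\sum v_j\otimes v^j$. Then $r_{\mathfrak d}+r_{\mathfrak d}^{21}$ is invariant, and $\delta x=x\cdot r_{\mathfrak d}$ for $x\in\mathfrak l$.

**Lemma 4.1.** *Let $\mathfrak l$ be any f.d. Lie bialgebra, with solvable radical $\mathfrak r$. Then $\mathfrak n=[\mathfrak l,\mathfrak r]$ and $\mathfrak r$ are coideals.*

*Proof.* The ideal $\mathfrak n$ is nilpotent and kills all f.d. simple $\mathfrak l$-modules. Also $\mathfrak l/\mathfrak n=\mathfrak s\oplus\mathfrak z$, where $\mathfrak s$ is semisimple and $\mathfrak z=\mathfrak r/\mathfrak n$ is central.

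Write the Killing form of $\mathfrak d$ as $\kappa(a,b)=\langle Ta,b\rangle$. Invariance gives $T[a,b]=[Ta,b]=[a,Tb]$. Since $\kappa(\mathfrak n,\mathfrak l)=0$, we have $T\mathfrak n\subseteq\mathfrak l^\perp=\mathfrak l$. This subspace is an ideal of $\mathfrak l$. Its $j$-th derived algebra is $T^{2^j}\mathfrak n^{(j)}$, so it is solvable. Thus $T\mathfrak n\subseteq\mathfrak r$.

Take $x\in\mathfrak n$ and $\xi\in\mathfrak l^*$ with $\xi(\mathfrak n)=0$, and put $y=[\xi,x]$. For $w\in\mathfrak l$,
$$\langle y,w\rangle=\langle\xi,[x,w]\rangle=0,\qquad\kappa(y,w)=\langle\xi,[Tx,w]\rangle=0.$$
The first equation shows that $y\in\mathfrak l$. Pairing with $\mathfrak l^*$ then gives $y=-(\xi\otimes\mathrm{id})\delta x$. The second equation puts $y$ in the radical of $\kappa|_{\mathfrak l}$, which is a solvable ideal by Cartan's criterion. So $y\in\mathfrak r$.

By skew-symmetry, the image of $\delta x$ in $\Lambda^2(\mathfrak l/\mathfrak n)$ therefore lies in $\Lambda^2\mathfrak z$. Its image in $\Lambda^2(\mathfrak l/[\mathfrak l,\mathfrak l])\cong\Lambda^2\mathfrak z$ is zero, by the cocycle identity and $x\in[\mathfrak l,\mathfrak l]$. Hence $\mathfrak n$ is a coideal.

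In $\mathfrak l/\mathfrak n$, the cocycle identity shows that $\delta\mathfrak z$ consists of invariants. Since $(\Lambda^2\mathfrak s)^{\mathfrak s}=0$, its image in $\Lambda^2\mathfrak s$ vanishes. Hence $\mathfrak r$ is a coideal. ∎

**Lemma 4.2.** *Let $\mathfrak s$ be a semisimple Lie bialgebra with $\mathfrak s^*$ nilpotent. There is $z\in\mathfrak s$ whose adjoint eigenspaces form a $\mathbb Z$-grading with $\delta\mathfrak s_i\subseteq(\mathfrak s\otimes\mathfrak s)_{>i}$.*

*Proof.* Let $\mathfrak d$ be the double and let $p:\mathfrak d\to\mathfrak g=\mathfrak d/\operatorname{rad}\mathfrak d$ be the projection. Identify $\mathfrak s$ with its image. The algebra $\mathfrak s^*$ acts nilpotently on itself and on the dual module $\mathfrak d/\mathfrak s^*$, hence on $\mathfrak d$. So $p(\mathfrak s^*)$ lies in the nilradical $\mathfrak g_+$ of a Borel subalgebra $\mathfrak t\oplus\mathfrak g_+$. In particular, $\mathfrak g=\mathfrak s+\mathfrak g_+$.

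Let $z\in\mathfrak t$ take the value $1$ on every simple root. Then $\mathfrak s$ meets $z+\mathfrak g_+$, which is the orbit of $z$ under $\exp(\operatorname{ad}\mathfrak g_+)$. After changing $\mathfrak t$, we may assume $z\in\mathfrak s$.

For the grading by $\operatorname{ad}z$, we now have $\mathfrak s_i=\mathfrak g_i$ for $i\le0$. The Killing forms give $\dim\mathfrak s_i=\dim\mathfrak s_{-i}$ and $\dim\mathfrak g_i=\dim\mathfrak g_{-i}$. Hence $\mathfrak s=\mathfrak g$.

Put $r=(p\otimes p)r_{\mathfrak d}\in\mathfrak s\otimes\mathfrak s_{>0}$. Then $\delta x=x\cdot r$. The invariant tensor $r+r^{21}$ is a combination of the Casimir tensors of the simple factors. It has no component in $\mathfrak t\otimes\mathfrak t$, so it is zero. Thus $r\in\mathfrak s_{>0}\otimes\mathfrak s_{>0}$, which proves the assertion. ∎

**Proposition 4.3.** *Let $\mathfrak s$ be semisimple and admissible, and let $H=Q(\mathfrak s)$.*

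1. *$H$ satisfies (W), and $\operatorname{injdim}_HH^\circ=\dim\mathfrak s$.*
2. *For each f.d. simple $\mathfrak s$-module $V$ there is a surjective algebra map $H\to\operatorname{End}_kV$. These maps separate the elements of $H$.*

*Proof.* Grade $S(\mathfrak s)$ using Lemma 4.2, and call this degree the weight. Brackets preserve weight and cobrackets strictly raise it. Hence $F^i=S(\mathfrak s)_{\ge i}$ is a weight filtration, and $\operatorname{gr}_FH=U:=U(\mathfrak s)$. The coradical filtration of $H$ induces a filtration of $U$ with associated graded ring $B$ as in Lemma 2.1. Therefore $n=\operatorname{GKdim}U=\dim\mathfrak s$.

*Part 1.* Let $W$ be a f.d. $H$-module. The graded module $\mathcal W=\bigoplus_i(F^iW)t^{-i}$ over the Noetherian ring $\mathcal R_F$ is generated by $W$. Choose a resolution $P_\bullet$ by finitely generated graded free modules. The counit makes $k[t]$ an $\mathcal R_F$-module, and
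$$Y^\bullet=\operatorname{Hom}_{\mathcal R_F}(P_\bullet,k[t])$$
is a complex of graded free $k[t]$-modules of finite rank.

Both $\mathcal R_F$ and $\mathcal W$ are torsion-free over $k[t]$. So $Y^\bullet$ computes $\operatorname{Ext}_H^*(W,k)$ at $t=1$. At $t=0$ it computes $\operatorname{Ext}_U^*(W_0,k)$, where $W_0=\bigoplus F^iW/F^{i+1}W$ is f.d. and possibly zero.

By homogeneity, each differential has its generic rank at $t=1$. Semicontinuity and Whitehead's lemmas now give
$$\dim\operatorname{Ext}^q_H(W,k)\le\dim\operatorname{Ext}^q_U(W_0,k)=0\qquad(q=1,2).$$
The case $q=1$ shows that $L_H(k)=k$. The case $q=2$ is then (W).

By (2), it remains to compute $\operatorname{injdim}_Hk$. Since $\operatorname{Ext}^q_H(M,k)\cong\operatorname{Tor}^H_q(k,M)^*$, it equals the projective dimension of the right module $k$. This is at most $\operatorname{gldim}G=n$. Moreover, $\operatorname{Ext}_G^*(k,G)$ is nonzero exactly in degree $n$, so the spectral sequence of the coradical filtration gives $\operatorname{Ext}^n_{H^{\mathrm{op}}}(k,H)\ne0$. The dimension is therefore $n=\dim\mathfrak s$.

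*Part 2.* Write the product of $H$ as $\sum_{j\ge0}m_j$, where $m_j$ raises weight by exactly $j$. Thus $m_0$ is the product of $U$. Let $\pi_0:U\to\operatorname{End}V$ be the given representation, and grade $\operatorname{End}V$ by $\operatorname{ad}\pi_0(z)$.

We construct linear maps $\pi_j:S(\mathfrak s)\to\operatorname{End}V$, raising weight by $j$, such that
$$\sum_{i+l=j}\pi_i(m_l(a,b))=\sum_{i+l=j}\pi_i(a)\pi_l(b).$$
Given the preceding maps, associativity shows that the obstruction to choosing $\pi_j$ is a Hochschild $2$-cocycle of weight $j$. It is a coboundary, because
$$HH^2(U,\operatorname{End}V)=H^2(\mathfrak s,\operatorname{End}V)=0.$$
The weight $j$ component of a bounding cochain gives $\pi_j$.

Since $\operatorname{End}V$ has finitely many weights, $\pi=\sum\pi_j$ is a finite sum on each element. It is multiplicative. It is surjective because its associated graded map $\pi_0$ is surjective, and hence it is unital.

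Finally, let $a_0$ be the lowest weight component of $a\ne0$. By Harish-Chandra's theorem, the f.d. simple $\mathfrak s$-modules separate the elements of $U$. Choose $V$ with $\pi_0(a_0)\ne0$. Then $\pi(a)\ne0$. ∎

## 5. Proofs of Theorem A and Corollary B

*Proof of Theorem A.* Proposition 3.1 and Lemma 4.1 give Hopf surjections
$$H=Q(\mathfrak l)\longrightarrow Q(\mathfrak l/\mathfrak n)\longrightarrow Q(\mathfrak s).$$
The ideals $\mathfrak n$ and $\mathfrak r/\mathfrak n$ are nilpotent. By Lemma 3.2, each kernel is AR and its powers have zero intersection. Proposition 4.3 and two applications of Corollary 1.3 prove parts 1 and 2.

(a)⇔(b). This follows from part 1 and [HL, Theorem 2.1].

(b)⇒(c). If $\mathfrak l$ is solvable, then $\mathfrak l/\mathfrak n$ is abelian. Consider a term of $\mu_N$ on $S(\mathfrak l/\mathfrak n)$, with $N\ge1$. If it contains a bracket, it vanishes. Otherwise the two outputs of a last cobracket are symmetrized, and it vanishes by skew-symmetry. So $Q(\mathfrak l/\mathfrak n)$ is commutative. Hence $C$ lies in the first kernel above, and $\bigcap C^i=0$.

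(c)⇒(d). This is Proposition 2.3.

(d)⇒(e). By Sigurdsson's theorem [GW, Theorem 10.23], every prime ideal of an iterated differential operator ring over a commutative Noetherian $\mathbb Q$-algebra is completely prime.

(e)⇒(f). If $V$ is f.d. and simple, then $H/\operatorname{Ann}V\cong\operatorname{End}_kV$ is a domain.

(f)⇒(b). If $\mathfrak s\ne0$, Proposition 4.3(2) gives a f.d. simple $H$-module of dimension greater than one. ∎

*Proof of Corollary B.* A connected graded Hopf algebra is connected as a coalgebra and satisfies $\bigcap(H^+)^i=0$. Hence it satisfies (c).

Put $A=H\rtimes\Gamma$, a Noetherian Hopf algebra with bijective antipode. By [HL, Theorem 4.2], it suffices to consider the trivial module, both for $A$ and for $H$. Since $A$ is free over $H$, the module $E_A(k)$ is $H$-injective and contains $E_H(k)$. Thus if $A$ is essentially closed, so is $H$.

Conversely, assume (c). The extended Rees ring $\mathcal R$ of $C$ is Noetherian by Lemma 2.1. That of $CA$ is $\mathcal R\rtimes\Gamma$, which is Noetherian because $\Gamma$ is polycyclic-by-finite. So $CA$ is AR.

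The same argument applies to the ideal of $A/CA=(H/C)\rtimes\Gamma$ generated by $(H/C)^+$, since $H/C$ is commutative Noetherian. The resulting quotient is $k\Gamma$, which is essentially closed [Do1, Theorem 1.1.1]. Apply Lemma 1.1 twice. ∎

## 6. Proof of Theorem C

Let $A=R[x;\sigma,\delta]$, with $xa=\sigma(a)x+\delta(a)$. A finitely generated submodule of an essential extension of a locally finite module has a f.d. essential socle. So it suffices to prove that $E_A(V)$ is locally finite for every f.d. simple $V$. Our case division parallels Goodearl's description of the prime ideals of $A$ [Go].

For $a\in R$, put
$$u_a=[x,a]=(\sigma a-a)x+\delta a.$$
For $a,b\in R$ we have
$$u_ab=\sigma(b)u_a,\qquad xu_a=u_{\sigma a}x+u_{\delta a},\qquad u_{\sigma a}u_b=u_{\sigma b}u_a.\tag{5}$$
The first two identities follow by expanding $[xb,a]$ and $[x,xa]$. They give the third:
$$u_{\sigma a}u_b=(xu_a-u_{\delta a})b-\sigma(b)(xu_a-u_{\delta a})=[x,\sigma b]\,u_a.$$

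Let $U=\sum_aRu_a=\sum_au_aR$. By (5), $U+xU=U+Ux$. Thus $C=AU=UA$ is an ideal, and $A/C$ is commutative. Put $I=\operatorname{Ann}_RV$.

**Case 1: $\sigma(I)\subseteq I$.** Since $I$ has finite codimension, $\sigma(I)=I$. Also $\delta(I)\subseteq I$, because $\delta a=xa-\sigma(a)x$. The Rees ring of $IA$ is an Ore extension of the Rees ring of $I$ [HL, Lemma 3.1]. Hence $IA$ is AR.

The algebra $\bar A=A/IA$ is a finitely generated left $k[x]$-module. The injective $\bar A$-module $\operatorname{Hom}_{k[x]}(\bar A,E_{k[x]}(V))$ contains $V$. It is the union of its f.d. submodules $\operatorname{Hom}_{k[x]}(\bar A,E')$, where $E'\subseteq E_{k[x]}(V)$ is f.d. Thus $E_{\bar A}(V)$ is locally finite, and Lemma 1.1 applies.

**Case 2: $\sigma(I)\not\subseteq I$.** We have $\sigma(I)CV=UIV=0$. Hence $CV\neq V$, and so $CV=0$. Therefore $A/\operatorname{Ann}V$ is a finite field extension of $k$, and $I$ is maximal. The commutative Noetherian algebra $A/C$ is essentially closed, by the Artin–Rees lemma. We will make a reduction and then show that $C$ is AR.

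Let $D$ be the ideal generated by $(\sigma-1)R$. Then $\sigma(D)=D$ and $D\not\subseteq I$. Let $T=\operatorname{Ann}_RD^N$, with $N$ large enough that these annihilators have stabilized. Clearly $\sigma(T)=T$. For $c\in D^N$ and $b\in T$,
$$0=\delta(cb)=\sigma(c)\delta(b)+\delta(c)b.$$
Thus $D^N\delta(b)\subseteq T$, and so $\delta(b)\in T$. Hence $TA=AT$ is an ideal.

The submodule $TE_A(V)$ is killed by $D^N$, so it meets $V$ trivially and is zero. We may therefore replace $R$ by $R/T$ and assume that $\operatorname{Ann}_RD=0$.

By (5), an element of $U\cap R$ annihilates $D$, so $U\cap R=0$. Taking the coefficient of $x$ is therefore an isomorphism $U\cong D$ of left $R$-modules. Choose $a_1,\dots,a_r$ such that the elements $\sigma a_i-a_i$ generate $D$. Since $\sigma(D)=D$, for every $j$ the elements $u_{\sigma^ja_1},\dots,u_{\sigma^ja_r}$ generate $U$ on either side.

Let $S=R[Y_1,\dots,Y_r]$ be a commutative polynomial ring with its usual grading. Define $\phi_m:S_m\to U^m$ by
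$$\phi_m(Y_{i_1}\cdots Y_{i_m}c)=u_{\sigma^{m-1}a_{i_1}}u_{\sigma^{m-2}a_{i_2}}\cdots u_{a_{i_m}}c\qquad(c\in R),$$
where $U^0=R$. This is well defined by the third identity in (5), and it is surjective. It satisfies
$$\phi_{m+1}(Y_if)=u_{\sigma^ma_i}\phi_m(f),\qquad\phi_m(cf)=\sigma^m(c)\phi_m(f).$$
Thus the preimage of a graded left ideal of $B=\bigoplus_{m\geq0}U^mt^{-m}$ is an ideal of $S$. So $B$ has the ascending chain condition on graded left ideals, and is left Noetherian.

The Rees ring $\bigoplus_{m\geq0}C^mt^{-m}$ is generated by $B$ and $x$, and $B+xB=B+Bx$. A ring generated in this way over a left Noetherian ring is left Noetherian [MR, Theorem 1.2.10]. Hence $C$ is AR, and Lemma 1.1 completes the proof. ∎

Theorem C does not extend to two-step Ore extensions. In characteristic $0$, the algebra $U(\mathfrak{sl}_2)$ is a two-step Ore extension of $k[f]$ and is not essentially closed [HL, Example 1.2].
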